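\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{pb}{Problem}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\newtheorem*{Rmks}{Remarks}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathcal F}
\newcommand\UU{\mathcal U}
\newcommand\RR{\mathcal R}
\newcommand\MM{\mathbb M}
\newcommand\EE{\mathbb E}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\dd{\partial}
\newcommand\x{\times}
\newcommand\Ham{\operatorname{Ham}}
\newcommand\ret{\operatorname{ret}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\phi{\varphi}

\title[The optimal number of leafwise fixed points]{The optimal number of leafwise fixed points for $C^0$-small Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

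\begin{document}

\begin{abstract}
Let $N$ be a closed connected coisotropic submanifold of a symplectic manifold. Ziltener bounded the number of leafwise fixed points of a $C^0$-small Hamiltonian flow from below by the cup-length of $N$, and generically by the sum of its Betti numbers. We determine the best possible bounds for the points that move only a short distance along their leaf. If $\dim N\geq8$, their least number in the nondegenerate case is exactly the stable Morse number of $N$, whatever the ambient manifold and the codimension. In the degenerate case, and in every dimension, it lies between $\sigma$ and $4\sigma+27$, where $\sigma$ is the stable critical number of $N$. If almost all leaves are noncompact, the total number of leafwise fixed points generically exceeds every bound.

We also show that smallness of the flow cannot be replaced by smallness of its time-1-map, even in the $C^\infty$-topology. This answers a question of Ziltener negatively.
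\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Let $(M,\om)$ be a symplectic manifold and $N\subseteq M$ a closed connected coisotropic submanifold of dimension $d$ and codimension $k$. The kernel of $\om|_N$ integrates to the isotropic foliation $\F$, whose leaves have dimension $k$. A point $x\in N$ is a \emph{leafwise fixed point} of a map $\phi$ if $x$ and $\phi(x)$ lie in the same leaf. For a neighbourhood $\UU\subseteq C(N,M)$ of the inclusion, $\Ham(M,\om,\UU)$ denotes the set of time-1-maps of globally defined Hamiltonian flows $(\phi^t)$ with $\phi^t|_N\in\UU$ for all $t\in[0,1]$.

\begin{pb}
For small $\UU$, how few leafwise fixed points can an element of $\Ham(M,\om,\UU)$ have?
\end{pb}

For $C^1$-small maps, Moser \cite{Mo} and Banyaga \cite{Ba} found leafwise fixed points as critical points of a function on $N$. Hofer-small maps need not have any \cite{GG}. For the $C^0$-problem, Ziltener \cite[Theorem 1]{Zi} obtained as lower bounds the cup-length of $N$ and, under a generic nondegeneracy condition, the sum of its $\Z_2$-Betti numbers. These seem to be the best bounds in the literature for general $N$. Better lower bounds are known in the extreme cases of the zero section of a cotangent bundle \cite{LS,EG,MV} and of a symplectically aspherical $N=M$ \cite{DG}.

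Our answer uses two invariants of the smooth manifold $N$. Consider all smooth functions on $N\x\R^j$, $j\geq0$, that agree outside a compact set with a nondegenerate quadratic form on $\R^j$. The \emph{stable critical number} $\sigma(N)$ is the least number of critical points of such a function. The \emph{stable Morse number} $\mu(N)$ is the least number if the function is also required to be Morse.

We call a leafwise fixed point $x$ \emph{short} if $\phi(x)$ is close to $x$ within the leaf. The precise definition, and that of nondegeneracy, are given in Section \ref{sec:short}.

\begin{thm}[optimal number of leafwise fixed points]\label{thm:main}
There is a $C^0$-neighbourhood $\UU_0$ of the inclusion $N\to M$ such that every open neighbourhood $\UU\subseteq\UU_0$ of the inclusion has the following properties.
\begin{enumerate}[(i)]
\item Every $\phi\in\Ham(M,\om,\UU)$ has at least $\sigma(N)$ short leafwise fixed points. If all of them are nondegenerate, there are at least $\mu(N)$.
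\item If $d\geq8$, then some $\phi\in\Ham(M,\om,\UU)$ has exactly $\mu(N)$ short leafwise fixed points, all nondegenerate.
\item Some $\phi\in\Ham(M,\om,\UU)$ has at most $4\sigma(N)+27$ short leafwise fixed points.
\item Assume that the union of the compact leaves has measure zero. Then for every $j$, the maps with at least $j$ leafwise fixed points contain an open and dense subset of $\Ham(M,\om,\UU)$ in the strong $C^\infty$-topology.
\end{enumerate}
\end{thm}

\begin{Rmks}
\begin{itemize}
\item Part (i) implies Ziltener's bounds, since $\sigma$ is at least the cup-length and $\mu$ is at least the sum of the Betti numbers over any field. For a connected sum of $j$ lens spaces $S^9/\Z_3$, the generic bound rises from $2$ to at least $8j+2$. Part (i) follows quickly from Ziltener's construction and generating functions. The main work lies in (ii) and (iii).
\item If the leaves are the fibres of a submersion and $\UU$ is small, then every leafwise fixed point is short. In that case (i)--(iii) concern the total number. By (iv), shortness cannot be omitted from (ii) in general.
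\item The number $\mu(N)$ can be smaller than the ordinary Morse number \cite{Da}. For such $N$ with $d\geq8$, the Morse number bound of Moser and Banyaga fails for $C^0$-small flows, for every coisotropic embedding of $N$.
\item Part (iv) applies to every hypersurface of dimension at least $3$ with only countably many closed characteristics. For hypersurfaces in certain cotangent bundles, generic infinitude was proved by Albers and Frauenfelder \cite{AF}.
\item For $d\leq2$ both bounds in (i) are attained, by Lemma \ref{le:auto}. We do not know whether (ii) holds for $3\leq d\leq7$, or whether the factor $4$ in (iii) can be removed.
\end{itemize}
\end{Rmks}

One would also like to assume only that the time-1-map is small. Ziltener \cite[Remark 2]{Zi} asked whether every compactly supported Hamiltonian diffeomorphism that is small in the strong $C^0$-topology is the endpoint of a small Hamiltonian path. He noted that such maps would then have leafwise fixed points. Both statements are false in general.

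\begin{thm}[a small time-1-map does not suffice]\label{thm:counter}
Let $n\geq3$ and $1\leq k\leq n$. There exist a connected noncompact symplectic $2n$-manifold $M$, a closed connected coisotropic submanifold $N$ of codimension $k$, and time-1-maps $\phi_j$ of compactly supported Hamiltonians, with the following properties. The $\phi_j$ are supported in a fixed compact set, converge to the identity in $C^\infty$, and have no leafwise fixed points.
\end{thm}

\begin{Rmk}[closed ambient manifolds]
For $k=n$ the $\phi_j$ displace a Lagrangian torus. Hence the conjecture of \cite{ACLS} that $C^0$-small Hamiltonian diffeomorphisms cannot displace a Lagrangian fails for noncompact $M$. We make no claim for closed $M$. There, a local exactness result of Atallah and Shelukhin announced in \cite{ACLS} points in the positive direction.
\end{Rmk}

The idea behind Theorem \ref{thm:main}(ii) and (iii) is the following. Stable and ordinary Morse theory differ mainly because of handles of very low or very high index. Using an h-principle, we put the low handles into a tube $Y\x D$ on which $\om|_N$ is a product. A twist in the $D$-directions, supported very close to $Y$, makes a function $g+|v|^2$ look like $g-|v|^2$ near $Y$, without creating leafwise fixed points. This raises all indices by $\dim D$ and moves them into a range where handles can be cancelled or merged.

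The algebraic description of $\mu$ is due to Eliashberg--Gromov \cite{EG} and Damian \cite{Da}. The relation between cone attachments and degenerate critical points is due to Takens \cite{Ta} and Cornea \cite{Co}. The idea of performing stable handle cancellation in the normal directions of the fixed set of a rotation appears in \cite{OAI}, for flows that are not small on particular closed manifolds.

\section{Short leafwise fixed points and nondegeneracy}\label{sec:short}

Fix a Riemannian metric on $M$ and let $\exp$ be the exponential map of the leaves. For small $\delta>0$ the map $(x,v)\mapsto(x,\exp_xv)$ embeds the closed $\delta$-disc bundle of $T\F$ into $N\x N$. Let $\RR$ be the image of the open disc bundle. It is a symmetric Lagrangian submanifold of $(M\x M,\om\oplus-\om)$, and it is closed in a neighbourhood of the diagonal. Near a point $(x,x)$ it consists of the pairs that lie in a common plaque of a foliation chart around $x$.

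We call $x\in N$ a \emph{short leafwise fixed point} of $\phi$ if $(x,\phi(x))\in\RR$. If $\phi|_N$ is close enough to the inclusion, this does not depend on the choices. We call $x$ \emph{nondegenerate} if no $0\neq v\in T_xN$ satisfies $(v,d\phi\,v)\in T\RR$. Since $T\RR$ is the graph of the linear holonomy modulo leaf directions, this is nondegeneracy in the sense of \cite[Section 2]{Zi} along the short path from $x$ to $\phi(x)$. In particular, for small $\UU$ the nondegeneracy hypothesis of \cite[Theorem 1]{Zi} implies that of Theorem \ref{thm:main}(i).

Fix a retraction $\ret$ from a neighbourhood of $N$ onto $N$, and a cut-off function $\beta$ with compact support in that neighbourhood and equal to $1$ near $N$. For $f\in C^\infty(N)$ we write $\phi_f^t$ for the Hamiltonian flow of $\beta\cdot(f\circ\ret)$. The next lemma is a uniform version of Moser's observation.

\begin{lemma}[small autonomous flows]\label{le:auto}
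For every $C$ there is $\eps_0>0$ such that, if $\|f\|_{C^2}\leq C$ and $0<\eps\leq\eps_0$, the short leafwise fixed points of $\phi^\eps_f$ are exactly the critical points of $f$. Nondegenerate critical points are nondegenerate leafwise fixed points.
\end{lemma}

\begin{proof}
We work in finitely many charts of $M$ in which $N$ is linear and the plaques are parallel to a subspace $L$. Let $X$ be the Hamiltonian vector field. The form $\om$ identifies $TM|_N/T\F$ with $T^*N$. Hence there are constants $c,c'>0$, independent of $f$, with
\[\dist(X(x),L)\geq c|df(x)|\geq c'|X(x)|\qquad(x\in N).\]
Since $X$ is uniformly Lipschitz, $\phi_f^\eps(x)-x=\eps X(x)+O(\eps^2|X(x)|)$. For small $\eps$ this vector lies in $L$ exactly when $df(x)=0$.

At a critical point put $A=dX(x)$. Differentiating the inequalities gives $\dist(Av,L)\geq c|\operatorname{Hess}f\,v|\geq c'|Av|$ for $v\in T_xN$. Also $e^{\eps A}v-v=\eps Av+O(\eps^2|Av|)$. This lies in $L$ only if $\operatorname{Hess}f\,v=0$.
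\end{proof}

\section{Proof of Theorem \ref{thm:main}}

A cobordism $W$ from $\dd_-W$ to $\dd_+W$ may have an additional boundary face that is a product with an interval. A \emph{function on $W$} attains its minimum exactly on $\dd_-W$ and its maximum exactly on $\dd_+W$. It has no critical points on the boundary, and it is the interval coordinate near the additional face. We round corners without comment. An \emph{$r$-handlebody} is a compact connected manifold built from handles of index at most $r$.

Let $s_1,s_2\geq0$ be even and $s=s_1+s_2>0$. We put
\[V:=T^*\R^{s_1}\x\C^{s_2/2}\ni(q,p,w),\qquad V_0:=\{p=0\}.\]
The leaves of the coisotropic subspace $V_0$ are the sets $\{w=\text{const}\}$. A \emph{split tube of rank $s$} is a codimension zero submanifold $Y\x D\subseteq N$ on which $\om$ is the sum of a form on $Y$ and the standard form on $V_0$. Here $Y$ is a compact connected manifold with boundary and $D\subseteq V_0$ is a closed ball around $0$. We require that this description extend to a neighbourhood in $N$. We write $2m:=d-k$.

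\begin{lemma}[existence of split tubes]\label{le:tube}
Let $A\subseteq N$ be a $d$-dimensional $r$-handlebody. Assume that
\[s_1\leq\max(0,k-r),\qquad s_2\leq\max(0,2m-2r),\qquad 2r\leq d-s.\]
Then the interior of $A$ contains a split tube $Y\x D$ of rank $s$, such that $Y$ is an $r$-handlebody and $Y\to A$ is a simple homotopy equivalence.
\end{lemma}

\begin{proof}
\begin{claim}\label{cl:core}
Let $\xi\subseteq TA$ be a subbundle of rank $b$, with $2r\leq b<d$. Then the interior of $A$ contains a $b$-dimensional $r$-handlebody $X$, such that $X\to A$ is a simple homotopy equivalence and $TX$ is as close to $\xi$ as we wish.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:core}]
We first build an abstract $X$, a map $u:X\to A$ and an isomorphism $TX\cong u^*\xi$, with one handle for each handle of $A$, in order of increasing index.

Consider a handle of index $i\leq r$. Since $b\geq2i$, general position lets us represent its attaching map by an embedded sphere $S^{i-1}$ in the boundary of the part already built. Along this sphere $TX=\R^i\oplus\nu$, where $\nu$ is the normal bundle in the boundary. A trivialization of $\xi$ over the core disc turns the first summand into a map from $S^{i-1}$ to the Stiefel manifold of $i$-frames in $\R^b$. This map is null-homotopic, because $i-1<b-i$. A null-homotopy gives a framing of $\nu$ for which the isomorphism extends over the new handle. The resulting $u$ is a simple homotopy equivalence.

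Being an immersion with tangent planes close to $\xi$ is an open, diffeomorphism-invariant differential relation, and we have just constructed a formal solution. Such relations satisfy the h-principle on open manifolds (Gromov; see \cite[Section 7.2]{EM}). Thus $u$ is homotopic to such an immersion. Since $2r<d$, a $C^1$-small perturbation makes it injective on the spine of $X$, and hence an embedding near the spine. We shrink $X$ into this neighbourhood.
\end{proof}

Choose a complement $\zeta$ of $T\F$ in $TA$. It is a symplectic bundle of rank $2m$. As $A$ is homotopy equivalent to an $r$-complex, we can split off trivial summands:
\[T\F=\eta\oplus\R^{s_1},\qquad\zeta=\zeta'\oplus\C^{s_2/2}.\]

If $s_2=0$, apply Claim \ref{cl:core} to $\xi=\zeta\oplus\eta$ and put $Y:=X$. Exponentiating $\R^{s_1}$ along the leaves gives a tube $Y\x D$ whose fibres are tangent to the kernel of $\om|_N$. Since $\om$ is closed, on this tube it is pulled back from $Y$.

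If $s_2>0$, apply Claim \ref{cl:core} to $\xi=\zeta'$. Then $X$ is symplectic, and its symplectic normal bundle in $TN/T\F$ is trivial. We thicken $X$ in these directions to a $2m$-dimensional transversal $T$ of $\F$. By the symplectic neighbourhood theorem we may take $T$ to be the product of $X$ and a ball in $\C^{s_2/2}$. Exponentiating $T\F|_T$ along the leaves gives a tubular neighbourhood on which $\om$ is pulled back from $T$. It contains a split tube in which $Y$ is a small disc bundle of $\eta|_X$.
\end{proof}

The next lemma provides the twist. For $c>0$ let $Q:=c(|q|^2+|w|^2)$. Its Hamiltonian flow on $V$ is $\phi^t_Q(q,p,w)=(q,\,p-2ctq,\,e^{-2ict}w)$. We put $\tau_0:=\pi/c$.

\begin{lemma}[reversing a quadratic form]\label{le:model}
Let $0<|\eps|<\tau_0/2$. There is a compactly supported Hamiltonian on $V$ whose time-1-map $\rho$ has the following properties. We have $\rho\phi^\eps_Q=\phi_Q^{-\eps}$ near $0$, and $0$ is the only leafwise fixed point of $\rho\phi_Q^\eps$ with respect to $V_0$.
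\end{lemma}

\begin{proof}
Conjugating by $(q,p,w)\mapsto(q,-p,\bar w)$, we may assume that $\eps>0$. Choose $h:[0,\infty)\to\R$ with $0\leq h'\leq\tau_0-2\eps$, with $h'=\tau_0-2\eps$ near $0$, and with $h=0$ on $[1,\infty)$. Let $\rho_1$ be the time-1-map of $h(Q)$, cut off for very large $|p|$, and put $\psi:=\rho_1\phi_Q^\eps$. On $V_0$ and near $0$ we have
\[\psi(v)=\phi_Q^{\tau}(v),\qquad\tau=\eps+h'(Q(v))\in[\eps,\tau_0-\eps].\]
Hence $0$ is the only leafwise fixed point of $\psi$.

Near $0$, the map $\psi$ agrees with $\phi_Q^{-\eps}$ in the variable $w$. In the other variables it is the shear $S_a(q,p):=(q,p+aq)$ with $a=-2c(\tau_0-\eps)<0$, whereas we want $S_b$ with $b=2c\eps>0$. For $U(q,p):=(q-2p/a,p)$ one computes $US_aU=-S_{-a}$. Moreover $S_{-a}$ is conjugate to $S_b$ by a map $(q,p)\mapsto(tq,p/t)$ with $t>0$. Since $s_1$ is even, it follows that $S_b=\alpha S_a\alpha'$, where $\alpha,\alpha'$ lie in the identity component of the group of linear symplectic maps preserving $\{p=0\}$.

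Paths in this group are generated by quadratic Hamiltonians that vanish on $V_0$. Cutting these off, we obtain compactly supported Hamiltonian diffeomorphisms $\hat\alpha,\hat\alpha'$ that preserve every leaf of $V_0$ and agree with $\alpha,\alpha'$ near $0$. Thus $0$ is the only leafwise fixed point of $\hat\alpha\psi\hat\alpha'$. We take $\rho:=\hat\alpha\rho_1(\phi_Q^\eps\hat\alpha'\phi_Q^{-\eps})$.
\end{proof}

Let $Y\x D$ be a split tube of rank $s$. Choose $c$ such that $Q=12$ on $\dd D$. Choose $g:Y\to[0,12]$ with $g^{-1}(12)=\dd Y$, such that $Z:=g^{-1}(0)$ is the complement of an open collar and $g$ has no critical points outside $Z$. The \emph{block} of the tube is the cobordism
\[B:=\{|g-Q|\leq1,\ g+Q\leq3\},\qquad\dd_\pm B:=B\cap\{g-Q=\pm1\}.\]
We have $\dd_-B\cong Y\x\dd D$, $\dd_+B\cong\dd Y\x D$, and $(B,\dd_-B)\simeq Y\x(D,\dd D)$. Perturbing $g$ shows that a handle decomposition of $Y$ induces one of $B$, with all indices raised by $s$.

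\begin{prop}[index shift]\label{prop:shift}
Let $A_-,A_+\subseteq N$ be disjoint split tubes with blocks $B_\pm$. Let $W$ be the closure of their complement, viewed as a cobordism from $\dd A_-$ to $\dd A_+$. Let functions on $B_-$, $W$ and $B_+$ be given. Then for every $\UU$ there is $\phi\in\Ham(M,\om,\UU)$ whose short leafwise fixed points correspond bijectively to the critical points of the three functions. Nondegenerate critical points correspond to nondegenerate leafwise fixed points.
\end{prop}

\begin{proof}
We round the tubes to $A_\pm=\{g+Q\leq11\}$. Choose $f\in C^\infty(N)$ that equals $g+Q$ near $A_-$, equals $\text{const}-g-Q$ near $A_+$, and has the given critical points in $W$. We describe the construction in $A_-$. It is carried out simultaneously in $A_+$, with all signs reversed. Let $F$ be the given function on $B=B_-$, normalized to equal $g-Q$ near $\dd B$.

By the existence and uniqueness of coisotropic neighbourhoods \cite{Go}, a neighbourhood of $A_-$ in $M$ is an open subset of $M'\x V$, where $M'$ is symplectic and contains $Y$ as a coisotropic submanifold. There we take $\ret$ to be the product of a retraction onto $Y$ and the projection $V\to V_0$. We extend $g$ to $M'$ by the retraction. Near $N$, the flow of a function $u(y)\pm Q$ is then $\phi_u^t\x\phi_Q^{\pm t}$. We put
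\[P:=\{g\leq6,\ Q\leq3\},\qquad P':=\{6\leq g\leq8,\ Q\leq3\}\quad\text{in }N.\]

\textbf{Auxiliary functions.} Let $\kappa$ be nonincreasing, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. For $0<\lambda\leq1$ put
\[f_\lambda:=f-(1-\lambda^2)\kappa(Q)\kappa(g)g,\qquad g_\lambda:=g-(1-\lambda^2)\kappa(g)g.\]
On $A_-$, the function $f_\lambda$ has positive partial derivatives with respect to $g$ and $Q$. So its critical set there is $Z\x\{0\}$. We have $f_\lambda=g_\lambda+Q$ where $Q\leq4$, and $g_\lambda=\lambda^2g$ where $g\leq4$.

Let $e_\lambda$ be the product of $g_\lambda-Q$ with a fixed cut-off function that equals $1$ near $P\cup P'$. Let $e'_\lambda$ be equal to $\lambda^2F(y,v/\lambda)$ where $(y,v/\lambda)\in B$, and to $e_\lambda$ elsewhere. It is smooth, and its critical points in $P$ are the rescaled critical points of $F$. The functions $f_\lambda,e_\lambda,e_\lambda'$ are bounded in $C^2$, uniformly in $\lambda$. The difference $e'_\lambda-e_\lambda$ has $C^1$-norm $O(\lambda)$ and is supported in
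\[P_\lambda:=\{g\leq2,\ Q\leq2\lambda^2\}.\]

Choose a function $\chi$ on $M'$ that equals $1$ near $\{y\in Y\mid g\leq6\}$ and is supported in a small neighbourhood of $\{y\in Y\mid g\leq7\}$. We now choose three parameters $\eps,\nu,\lambda$, in this order.

\textbf{Choice of $\eps$.} We take $\eps<\tau_0/2$ so small that Lemma \ref{le:auto} applies to all $f_\lambda$ and $e'_\lambda$. Up to time $\eps$, the flows of our functions move points by $O(\eps)$, uniformly in $\lambda$. We may therefore also assume the following up to that time:
\begin{itemize}
\item the product description of the flows holds near $P\cup P'$;
\item points of $P$ stay in the interior of $\{\chi=1\}\x V$, and points of $P'$ stay in $\{g>5\}$;
\item points of $N\setminus P$ avoid $\ret^{-1}(P_1)$;
\item points of $N\setminus(P\cup P')$ avoid a fixed neighbourhood of $\operatorname{supp}\chi\x\{0\}$.
\end{itemize}

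\textbf{Choice of $\nu$.} Let $G_t$ generate the map $\rho$ of Lemma \ref{le:model}. The map $\rho_\nu(v):=\nu\rho(v/\nu)$ also satisfies that lemma, because $\phi^\eps_Q$ is linear. Let $\hat\rho^t$ be the flow of $\chi\cdot\nu^2G_t(v/\nu)$. This Hamiltonian has $C^1$-norm $O(\nu)$. Put $\psi:=\hat\rho^1\circ\phi^\eps_{f_\lambda}$.

\begin{claim}\label{cl:twist}
For small $\nu$ and all $\lambda$, the short leafwise fixed points of $\psi$ in $P\cup P'$ form the set $Z\x\{0\}$, and $\psi=\phi^\eps_{f_\lambda}$ on $N\setminus(P\cup P')$. Furthermore, $\psi=\phi^\eps_{e_\lambda}$ on a neighbourhood $O$ of $\{y\in Y\mid g\leq2\}\x\{0\}$ in $M$ that does not depend on $\lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:twist}]
Points of $N\setminus(P\cup P')$ do not reach the support of $\hat\rho^1$ if $\nu$ is small. On $P'$ we have $\phi^\eps_{f_\lambda}=\phi^\eps_f$, and this map has no short leafwise fixed points there. By compactness, neither does $\psi$ for small $\nu$. Near $P$ we have
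\[\psi=\phi^\eps_{g_\lambda}\x\rho_\nu\phi_Q^\eps.\]
By Lemma \ref{le:model}, a short leafwise fixed point in $P$ has $v=0$. At such points $\psi=\phi^\eps_{f_\lambda}$, and Lemma \ref{le:auto} applies. The last assertion follows from the same formula and Lemma \ref{le:model}.
\end{proof}

\textbf{Choice of $\lambda$.} Put
\[\theta^t:=\phi_{e_\lambda}^{-\eps t}\circ\phi_{e'_\lambda}^{\eps t},\qquad\phi^t:=\hat\rho^t\circ\phi_{f_\lambda}^{\eps t}\circ\theta^t.\]
The maps $\theta^t$ are $O(\lambda)$-close to the identity. Near $P$ the flow of $e_\lambda$ preserves $g$ and $Q$. Therefore the $e_\lambda$-trajectory of a point of $N\setminus P_\lambda$ avoids $\ret^{-1}(P_\lambda)$, and $\theta^1$ fixes this point. So $\phi^1=\psi$ on $N\setminus P_\lambda$.

For small $\lambda$, the map $\theta^1$ sends a neighbourhood of $P_\lambda$ into $O$. On this neighbourhood $\phi^1=\phi^\eps_{e'_\lambda}$. Since $Z\x\{0\}\subseteq P_\lambda$, Claim \ref{cl:twist} and Lemma \ref{le:auto} give the asserted correspondence. Finally, $(\phi^t)$ is a compactly supported Hamiltonian flow that moves points by $O(\eps)+O(\nu)+O(\lambda)$, which we can make as small as we wish.
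\end{proof}

For part (iii) we need some stable homotopy theory. Choose a principal $G$-bundle over $N$ with contractible total space, so that $G\simeq\Omega N$. For a space $X$ over $N$, let $\hat X$ be the pullback of this bundle. For a pair $(X,X')$ over $N$ we put
\[R:=\Sigma^\infty G_+,\qquad\MM(X,X'):=\Sigma^\infty(\hat X/\hat X'),\qquad\Lambda:=\pi_0R=\Z[\pi_1N].\]
If $(X,X')$ is a CW pair, then $\MM(X,X')$ is a CW $R$-module \cite[Chapter III]{EKMM}. Its cellular chain complex is that of $(X,X')$ with coefficients in $\Lambda$. Given a handle decomposition of $N$, let $N^j$ be the union of the handles of index at most $j$. It is empty for $j<0$.

\begin{lemma}[cobordisms with a narrow range of indices]\label{le:narrow}
Let $W$ be a $d$-dimensional cobordism over $N$ with handles of index in $[a,b]$, where $a+3\leq b\leq2a-2$ and $2b<d$. Assume that $\dd_-W\to N$ is $(a-1)$-connected, and that for some $t$
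\[\MM(W,\dd_-W)\simeq\Sigma^t\MM(N^{b-t},N^{a-t-1}).\]
Then there is a function on $W$ with at most $\sigma(N)+4$ critical points.
\end{lemma}

\begin{proof}
\textbf{A filtration.} Take a function on $N\x\R^j$ that realizes $\sigma=\sigma(N)$. We may assume that its critical values are distinct. Passing a critical value attaches a finite CW pair, namely an isolating block contained in a ball and its exit set \cite{GM}. Over the ball the $G$-bundle is trivial. So the corresponding subquotient is $R\wedge Z_i$, for a finite spectrum $Z_i$. The pair formed by a very high and a very low sublevel set gives a suspension of $\MM(N,\emptyset)$.

By cellular approximation there is thus a finite CW $R$-module $\EE\simeq\Sigma^t\MM(N,\emptyset)$ with subcomplexes $*=\EE_0\subseteq\dots\subseteq\EE_\sigma=\EE$, such that $\EE_i/\EE_{i-1}=R\wedge Z_i$, after a shift of the $Z_i$. Let a prime denote the quotient of the $b$-skeleton by the $(a-1)$-skeleton. A cellular equivalence from $\EE$ to $\Sigma^t\MM(N,\emptyset)$ induces a map
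\[u:\EE'\to\MM(W,\dd_-W).\]

\textbf{One critical point for each step.} The spectrum $Z_1'$ has cells in dimensions $a,\dots,b$. By Freudenthal's theorem it is $\Sigma^\infty\Sigma L$, for a finite complex $L$ whose cells other than the base point have dimensions in $[a-1,b-1]$. The restriction of $u$ to $R\wedge Z_1'$ is adjoint to a stable map $\Sigma L\to\hat W/\widehat{\dd_-W}$.

The pair $(\hat W,\widehat{\dd_-W})$ is $(a-1)$-connected, and $\widehat{\dd_-W}$ is $(a-2)$-connected. By the theorems of Blakers--Massey and Freudenthal, the homotopy groups of this pair map to those of $\MM(W,\dd_-W)$ bijectively below degree $2a-2$, and surjectively in that degree. Since $b\leq2a-2$, our stable map comes from a map $(CL,L)\to(\hat W,\widehat{\dd_-W})$.

We project this map to $W$ and apply Lemma \ref{le:cone}. We get $W=W_1\cup W_2$, where $W_1$ carries a function with one critical point. Moreover $\MM(W_1,\dd_-W)\to\MM(W,\dd_-W)$ is the restriction of $u$ to $\EE_1'$. By excision, $u$ induces a map
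\[\EE'/\EE_1'\to\MM(W_2,\dd_-W_2)\]
with the same cofibre as $u$.

The inclusion $\dd_-W\to W_1$ is $(a-1)$-connected. Hence so are $W_1\to W$ and $W_1\to N$. The inclusions $\dd_-W_2\to W_1$ and $W_2\to W$ are $(d-b-1)$-connected, and $d-b-1>a$. It follows that $\dd_-W_2\to W_2$ and $\dd_-W_2\to N$ are $(a-1)$-connected. We can therefore repeat the step with $W_2$ and $Z_2'$, and so on. After $\sigma$ steps there remains a cobordism $W_*$ such that $\MM(W_*,\dd_-W_*)$ is the cofibre of $u$. Both of its ends induce isomorphisms on $\pi_1$.

\textbf{The remainder.} Let $\Gamma$ be the mapping cone of the chain map induced by $\EE\to\Sigma^t\MM(N,\emptyset)$. It is contractible, hence a sum of complexes $P\xrightarrow{\cong}P$ with $P$ stably free. The chain complex $\Gamma'$ of the cofibre of $u$ lies in degrees $a,\dots,b+1$, and it agrees with $\Gamma$ in degrees $a+1,\dots,b$. Dividing $\Gamma'$ by the summands $P\to P$ that lie in the latter range leaves a homotopy equivalent complex of stably free modules in the degrees $a,a+1,b,b+1$.

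By adding contractible complexes in these degrees, we make the modules free and the equivalence with the handle complex of $W_*$ simple. By Lemma \ref{le:realize}, $W_*$ has a handle decomposition with only these four indices. By Theorem \ref{thm:cited}(a) it carries a function with at most four critical points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(i):} Put $\Omega:=\om\oplus-\om$. By \cite[Lemma 4]{Zi} there is a $2d$-dimensional $\Omega$-symplectic submanifold $\tilde M\subseteq M\x N$ that contains the diagonal $\tilde N$ of $N$ as a Lagrangian submanifold. After shrinking $\tilde M$, we identify it with a neighbourhood of the zero section in $T^*N$.

The tangent spaces of $\tilde M$ are complementary to the kernel $0\oplus T\F$ of $\Omega$ on $M\x N$. So the leafwise exponential map defines a submersion $\Pi$ from a neighbourhood of $\tilde N$ in $M\x N$ to $\tilde M$. It preserves the first component and satisfies $\Pi^*\Omega=\Omega$. Near $\tilde N$ we have $\Pi^{-1}(\tilde N)=\RR$. Choose $\UU_0$ so small that all pairs $(\psi(x),x)$ with $\psi\in\UU_0$ and $x\in N$ lie in a neighbourhood where these statements hold.

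Let $(\phi^t)$ be generated by $H_t$, with $\phi^t|_N\in\UU_0$. The maps $\iota_t(x):=\Pi(\phi^t(x),x)$ are embeddings $N\to T^*N$. The pullback of $\Omega$ to $[0,1]\x N$ under $\iota$ is $dt\wedge d(H_t\circ\phi^t)$. Thus $(\iota_t)$ is an exact Lagrangian isotopy of the zero section, and it extends to a compactly supported Hamiltonian isotopy. By Sikorav's theorem \cite{Si}, $\iota_1(N)$ has a generating function that is quadratic outside a compact set. Its critical points correspond to the points of $\iota_1(N)\cap\tilde N$, and it is Morse if this intersection is transverse.

Since $\Pi$ is a submersion and $\Pi^{-1}(\tilde N)=\RR$, the intersection points correspond to the short leafwise fixed points of $\phi^1$, and the transverse ones to the nondegenerate ones. This proves (i).

\medskip
\textbf{(ii):} Take a Morse function on $N\x\R^j$ that realizes $\mu(N)$. After a shift of degrees, its Morse complex $C'$ is a based $\Lambda$-complex of total rank $\mu(N)$ that is simple homotopy equivalent to the handle complex $C$ of $N$ \cite{EG,Da}.

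We may assume that $C'$ lies in degrees $0,\dots,d$. Indeed, if its lowest degree $i$ is negative, then $\dd:C'_{i+1}\to C'_i$ has a section. We move $C'_i$ to degree $i+2$, with this section as its differential. This changes neither the total rank nor the simple homotopy type. Degrees above $d$ are treated dually.

Lemma \ref{le:stab} gives an isomorphism $C\oplus E\cong C'\oplus E'$. We realize $E$ by cancelling pairs of handles. In degrees $3,\dots,d-3$ we realize the change of basis by handle slides, which is possible because the relevant levels are connected and have fundamental group $\pi_1N$.

Let $A_-$ consist of the handles of index at most $2$, together with the $3$-handles that belong to summands of $E'$ in degrees $(3,2)$. Define $A_+$ dually, and let $W$ be the cobordism between them. Up to simple homotopy, the handle complex of $A_-$ is the part $C'_{\leq2}$ of $C'$ in degrees $0,1,2$. That of $W$ is the part in degrees $3,\dots,d-3$. The dual handle complex of $A_+$ is the dual of the part in degrees $d-2,d-1,d$. By Lemma \ref{le:realize}, $W$ carries a Morse function with $\sum_{i=3}^{d-3}\operatorname{rank}C'_i$ critical points.

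\begin{claim}\label{cl:low}
The manifold $A_-$ is the union of a collar and a split tube whose block carries a Morse function with $\operatorname{rank}C'_{\leq2}$ critical points.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:low}]
Since $d\geq8$, we have $k\geq4$ or $2m\geq6$. So Lemma \ref{le:tube} applies to $N^2\subseteq A_-$ with $r=s=2$. It gives a split tube $Y_0\x D$ with $Y_0\simeq N^2$.

Let $K$ be a $3$-dimensional spine of $A_-$. Its chain complex is equivalent to $C'_{\leq2}$, so $H^3(K)$ vanishes for all local coefficients. By obstruction theory, $K\to A_-$ is homotopic to a map into $N^2$, and hence to a map $K\to Y_0$. This map is an isomorphism on $\pi_1$, and $\dim Y_0\geq6$. Theorem \ref{thm:cited}(b) gives a codimension zero submanifold $Y\subseteq Y_0$, simple homotopy equivalent to $K$, with $\pi_1\dd Y\cong\pi_1Y$. By Lemma \ref{le:collar}, $A_-$ is the union of the split tube $Y\x D$ and a collar.

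Using integer row operations, we arrange that a basis element $e\in C'_0$ represents $1\in H_0=\Z$. Choose a handle decomposition of $Y$ with a single $0$-handle. This handle also represents $1$. Therefore the handle complex of $Y$ relative to it is simple homotopy equivalent to $C'_{\leq2}/\Lambda e$.

In the block $B$ the $0$-handle becomes a $2$-handle attached along $\{\mathrm{pt}\}\x S^1\subseteq Y\x S^1$. The part of $B$ above this handle, and both of its ends, have fundamental group $\pi_1Y$. Up to simple homotopy, its handle complex is $C'_{\leq2}/\Lambda e$ shifted to the degrees $2,3,4$. By Lemma \ref{le:realize} it carries a Morse function with $\operatorname{rank}C'_{\leq2}-1$ critical points.
\end{proof}

The same argument applies to $A_+$. We absorb the two collars into $W$. The three Morse functions have $\mu(N)$ critical points in total, so Proposition \ref{prop:shift} proves (ii).

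\medskip
\textbf{(iii):} If $d\leq24$, this follows from Theorem \ref{thm:cited}(a) and Lemma \ref{le:auto}. Otherwise let $r\geq6$ be the largest even integer with $4r<d$. Choose a handle decomposition of $N$.

The largest even $s_1$ and $s_2$ that satisfy the first two inequalities of Lemma \ref{le:tube} have sum at least $(k-r-1)+(2m-2r)=d-3r-1\geq r$. So we can apply that lemma to $N^r$ with $s=r$. By Lemma \ref{le:collar} we may assume that $N^r$ is a split tube $Y\x D$, and that its handles are those of $Y$.

The block $B$ has handles of index $r,\dots,2r$, and the map $\dd_-B=Y\x S^{r-1}\to N$ is $(r-1)$-connected. Lemma \ref{le:narrow} applies to the handles of index at most $2r-2$, with $(a,b,t)=(r,2r-2,r)$. Each of the two remaining indices costs one critical point, by Theorem \ref{thm:cited}(a). Thus $B$ carries a function with at most $\sigma(N)+6$ critical points.

Lemma \ref{le:narrow} also applies to the cobordism between $\dd N^r$ and $\dd N^{2r}$, with $(a,b,t)=(r+1,2r,0)$. This gives at most $\sigma(N)+4$ critical points.

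We do the same for the dual handle decomposition. The indices $2r+1,\dots,d-2r-1$ remain. There are at most seven of them, and each costs one critical point. By Proposition \ref{prop:shift} we obtain a map with at most
\[2(\sigma(N)+6)+2(\sigma(N)+4)+7=4\sigma(N)+27\]
short leafwise fixed points.

\medskip
\textbf{(iv):} Let $\RR_\ell$ be the set of pairs of points joined by a leafwise path of length at most $\ell$.

\begin{claim}\label{cl:rec}
For every $\ell$, each pair $(x_0,y_0)$ of points in a common leaf is a limit of such pairs that lie outside $\RR_\ell$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:rec}]
Let $\Sigma$ be an arbitrarily small compact transverse disc through $x_0$. Enlarge it to a finite disjoint union $\Sigma'$ of such discs that meets every plaque of a finite foliation atlas. The form $\om^m$ defines a finite holonomy-invariant measure on $\Sigma'$. Every noncompact leaf meets $\Sigma'$ infinitely often.

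Consider the noncompact leaves that meet $\Sigma$ in a finite nonempty set. Let each point of $\Sigma'$ on such a leaf distribute a unit mass equally over that finite set. By invariance of the measure, the total mass received equals the total mass sent, which is finite. Since each receiving point gets infinite mass, these points form a null set. Hence some $x\in\Sigma$ has a leaf that meets $\Sigma$ infinitely often.

A leafwise ball meets $\Sigma$ in a finite set. So there are points $x'\in\Sigma$ on this leaf arbitrarily far from $x$ within the leaf. Let $y$ be the image of $x'$ under the holonomy along a fixed path from $x_0$ to $y_0$. Then $(x,y)$ is near $(x_0,y_0)$, and it lies outside $\RR_\ell$ if $x'$ is far enough from $x$.
\end{proof}

A leafwise path from $x$ to $y$ determines a germ at $(x,y)$ of a Lagrangian submanifold of $M\x M$, formed by the endpoints of nearby leafwise paths. Call a leafwise fixed point \emph{robust} if the graph of $\phi$ is transverse to such a germ. Robust points persist under $C^1$-small perturbations. It therefore suffices to show that if $\phi\in\Ham(M,\om,\UU)$ has $i\geq0$ robust points, then an arbitrarily small perturbation has $i+1$.

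Choose $\ell$ such that the $i$ robust points, and their continuations under small perturbations, give pairs in $\RR_\ell$. By (i), $\phi$ has a leafwise fixed point $x_0$. Choose $(x,y)\notin\RR_\ell$ as in Claim \ref{cl:rec}, very close to $(x_0,\phi(x_0))$. In a fixed Darboux chart around $\phi(x_0)$, choose an affine symplectic map near the identity that sends $\phi(x)$ to $y$. Cutting off its Hamiltonian gives a $C^\infty$-small flow $(\theta^t)$.

For a generic linear part of the affine map, $x$ is a robust point of $\theta^1\circ\phi$. It differs from the other $i$ points, because $(x,y)\notin\RR_\ell$. Since $\UU$ is open, $\theta^1\circ\phi\in\Ham(M,\om,\UU)$. This proves (iv) and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

Let $X$ be a product of $n$ two-spheres of areas $a_1,\dots,a_n$, such that $a_1-a_2$ and $a_1-a_3$ are rationally independent. The group $\Gamma\subseteq\R$ generated by these two numbers is dense. Let $h_i:X\to[0,a_i]$ generate the rotation of period $1$ of the $i$-th factor. Let $x_-$ be the point where all $h_i$ are minimal, and $x_+$ the point where all are maximal. The next lemma uses the standard device of untwisting a loop near a fixed point.

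\begin{lemma}[loops that are trivial near two points]\label{le:loop}
There are neighbourhoods $U_\pm$ of $x_\pm$ with the following property. For every $c\in\Gamma$ there is a Hamiltonian $K^c_t$ on $X$ whose time-1-map is the identity, with $K^c_t=0$ on $U_-$ and $K_t^c=c$ on $U_+$.
\end{lemma}

\begin{proof}
By composing and inverting loops, it suffices to treat $c=a_1-a_i$ for $i=2,3$. The function $K:=h_1-h_i$ generates a loop, and $K(x_-)=0$, $K(x_+)=c$. In Darboux balls around $x_\pm$ this loop is linear and lies in the simply connected group $SU(n)$.

In each ball choose a contraction $A_{s,t}\in SU(n)$, where $A_{1,t}$ is our loop and $A_{0,t}=A_{s,0}=A_{s,1}=1$. Cut off the quadratic Hamiltonians that generate the paths $s\mapsto A_{s,t}$, using a fixed radial function. Call the result $G_{s,t}$, and call its flow in the variable $s$ $\Psi_{s,t}$. Then $t\mapsto\Psi_{1,t}$ is a loop that is supported in the two balls and agrees with $\phi_K^t$ near $x_\pm$.

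Let $L_{s,t}$ be the Hamiltonian supported in the balls that generates $t\mapsto\Psi_{s,t}$. We have $\dd_sL-\dd_tG=\pm\{L,G\}$, and $G$ and $dG$ vanish at $x_\pm$. Hence $L_{1,t}(x_\pm)=0$. The loop $\Psi_{1,t}^{-1}\circ\phi^t_K$ is generated by $(K-L_{1,t})\circ\Psi_{1,t}$, which equals $K(x_\pm)$ near $x_\pm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Join $x_-$ to $x_+$ by an embedded arc. It has a Darboux neighbourhood $[-\eta,1+\eta]\x\overline{\mathcal B}$ with coordinates $(q,p,z)$, where $\mathcal B\ni(p,z)$ is a small open ball in $\R\x\C^{n-1}$. We may assume that the boxes
\[I_-:=[-\eta,0]\x\overline{\mathcal B},\qquad I_+:=[1,1+\eta]\x\overline{\mathcal B}\]
lie in the interiors of $U_-$ and $U_+$.

Put $X^\circ:=X\setminus(I_-\cup I_+)$. Let $M$ be obtained by gluing $X^\circ$ to the ring $(\R/2\Z)\x\mathcal B$ along $(0,1)\x\mathcal B$. The graph of this identification is closed, so $M$ is Hausdorff. It is a connected noncompact symplectic manifold.

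Choose $u\in C^\infty(X)$ that equals $0$ near $I_-$, equals $1$ near $I_+$, and depends only on $q$ on the Darboux neighbourhood. Its flow $\phi_u^t$ has compact support in $X^\circ$, and we extend it to $M$ by the identity.

Let $c\in\Gamma$, and let $\gamma_t$ be the loop generated by $K^c_t$. The path $\gamma_t^{-1}\circ\phi_u^{ct}$ ends at $\phi^c_u$. It is generated by $(cu-K^c_t)\circ\gamma_t$, which vanishes near $I_\pm$. Thus $\phi_u^c$ is the time-1-map of a compactly supported Hamiltonian on $M$.

Extend $u'(q)$ by zero to $\R/2\Z$. It has integral $1$, so there is a function $v(q)$ on $\R/2\Z$ with $u'+v'=\frac12$. We cut off $v$ near $\dd\mathcal B$. For $0\neq c_j\in\Gamma$ with $c_j\to0$ put
\[\phi_j:=\phi_v^{c_j}\circ\phi_u^{c_j}.\]
These maps are generated by compactly supported Hamiltonians, have support in a fixed compact set, and tend to the identity in $C^\infty$. For large $j$, they act on a fixed neighbourhood of the core of the ring by $p\mapsto p-c_j/2$.

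For small $\delta>0$ and $k<n$, define $N$ inside this neighbourhood by the equations
\[|z_1|^2=\dots=|z_{k-1}|^2=\delta,\qquad p^2+|z_k|^2+\dots+|z_{n-1}|^2=\delta.\]
For $k=n$ replace the last equation by $p=0$. The $k$ defining functions are independent along $N$, and they Poisson commute with each other and with $p$. So $N$ is a closed connected coisotropic submanifold of codimension $k$, and $p$ is constant on its leaves. Since $\phi_j$ changes $p$ at every point of $N$, it has no leafwise fixed point.
\end{proof}

\appendix
\section{Auxiliary results}

We used the following two published results.

\begin{thm}\label{thm:cited}
\begin{enumerate}[(a)]
\item \emph{(Takens \cite{Ta}.)} In dimension at least $3$, finitely many interior critical points on a connected level can be replaced by at most one, by changing the function near that level. In particular, the handles of one index in $[2,d-2]$ on a connected $\dd_-W$ cost at most one critical point. Every closed connected $d$-manifold has a function with at most $d+1$ critical points.
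\item \emph{(Wall's embedding theorem \cite{Wa}.)} Let $K$ be a finite connected complex of dimension $j\leq b-3$, let $Y_0$ be a $b$-manifold, and let $K\to Y_0$ be $(2j-b+1)$-connected. Then this map is homotopic to a simple homotopy equivalence onto a compact codimension zero submanifold $Y\subseteq Y_0$ with $\pi_1\dd Y\cong\pi_1Y$.
\end{enumerate}
\end{thm}

The remaining lemmas are standard; see \cite{CS,Sh} for the first two. We include short proofs to fix the ranges of degrees. A based complex over a group ring $\Lambda$ is \emph{elementary} if it is a finite sum of complexes $\Lambda\xrightarrow{1}\Lambda$ in adjacent degrees.

\begin{lemma}[stabilization]\label{le:stab}
Let $C,C'$ be simple homotopy equivalent finite based complexes in degrees $[a,b]$, with $a<b$. Then there are elementary complexes $E,E'$ in these degrees and an isomorphism $C\oplus E\cong C'\oplus E'$ that is, in each degree, a product of elementary matrices and diagonal matrices whose entries are group elements up to sign.
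\end{lemma}

\begin{proof}
Add to $C$ the complexes $C'_i\xrightarrow{1}C'_i$ in degrees $(i,i-1)$, for $a<i\leq b$. The equivalence extends to a surjection onto $C'$. In degree $a$ this uses surjectivity on $H_a$. The kernel is contractible and splits off. It is a sum of complexes $P\xrightarrow{\cong}P$ with $P$ stably free, so it becomes elementary after further stabilization. This gives an isomorphism.

Changing the basis of an elementary summand in both of its degrees moves torsion from one degree to the next. We thus remove the torsion in degrees $a,\dots,b-1$. It then vanishes in degree $b$, since the equivalence is simple. After a last stabilization the matrices have the required form.
\end{proof}

\begin{lemma}[realization]\label{le:realize}
Let $W$ be a connected cobordism of dimension $d\geq6$, whose two ends are connected and induce isomorphisms on $\pi_1$. Let $C'$ be a based complex in degrees $[2,d-2]$ that is simple homotopy equivalent to the handle complex of $W$. Then $W$ carries a Morse function with exactly $\operatorname{rank}C'_i$ critical points of index $i$, for every $i$.
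\end{lemma}

\begin{proof}
We use the steps in the proof of the s-cobordism theorem \cite{Ke}. By handle trading, we may assume that all indices lie in $[2,d-2]$. Apply Lemma \ref{le:stab}. Realize $E$ by cancelling pairs and the isomorphism by handle slides. Then cancel the pairs in $E'$ by the Whitney trick. This also works for the indices $(2,3)$ and $(d-3,d-2)$, because of the hypothesis on $\pi_1$.
\end{proof}

\begin{lemma}[collars]\label{le:collar}
Let $A'\subseteq\operatorname{int}A$ be compact connected manifolds of dimension $d\geq6$, with connected boundaries that induce isomorphisms on $\pi_1$. If $A'\to A$ is a simple homotopy equivalence, then $A$ is the union of $A'$ and a collar.
\end{lemma}

\begin{proof}
By van Kampen's theorem, both ends of $A\setminus\operatorname{int}A'$ induce isomorphisms on $\pi_1$. By excision and duality it is an h-cobordism with zero torsion. The s-cobordism theorem applies.
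\end{proof}

\begin{lemma}[attaching a cone; compare \cite{Ta,Co}]\label{le:cone}
Let $W$ be a cobordism of dimension $d\geq6$. Let $L$ be a finite complex of dimension at most $b-1$, where $2b<d$, and let $(CL,L)\to(W,\dd_-W)$ be a map. Then $W$ is a composition $W_1\cup W_2$ of cobordisms with the following properties. There is a function on $W_1$ with one critical point. The given map induces, up to homotopy, an equivalence $\dd_-W\cup CL\simeq W_1$. The inclusions $\dd_+W_1\to W_1$ and $W_2\to W$ are $(d-b-1)$-connected.
\end{lemma}

\begin{proof}
We may assume that $L$ is simplicial and, by general position, that the map is a proper piecewise linear embedding. Let $\Delta$ be a smooth regular neighbourhood of $CL$ \cite{Hi}. It meets $\dd_-W$ in a regular neighbourhood $P$ of $L$, and it is a ball because $CL$ is collapsible. Let $W_1$ be the union of $\Delta$ and a thin collar of $\dd_-W$. The connectivity statements follow from general position.

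Identify $\dd\Delta$ with $S^{d-1}$. Choose $h:S^{d-1}\to\R$ with regular value $0$ and $\{h\leq0\}=P$. The smooth function $F(r\vartheta):=e^{-1/r}h(\vartheta)$ on $\R^d$ has the origin as its only critical point. For small $\eta>0$ the set $\{r\leq1,\ |F|\leq\eta\}$ is a ball with corners. Its lower face is a copy of $P$, and its side face is $\dd P\x[-\eta,\eta]$. Gluing it along the side face to $(\dd_-W\setminus\operatorname{int}P)\x[-\eta,\eta]$ gives $W_1$, together with the required function.
\end{proof}

\begin{thebibliography}{EKMM}
\bibitem[AF]{AF} P. Albers and U. Frauenfelder, \emph{Infinitely many leaf-wise intersections on cotangent bundles}, arXiv:0812.4426.
\bibitem[ACLS]{ACLS} M. Atallah, J.-P. Chass\'e, R. Leclercq and E. Shelukhin, \emph{Weinstein exactness of nearby Lagrangians and related questions}, arXiv:2410.04158.
\bibitem[Ba]{Ba} A. Banyaga, \emph{On fixed points of symplectic maps}, Invent. Math. 56 (1980).
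\bibitem[CS]{CS} W. Cockcroft and R. Swan, \emph{On the homotopy type of certain two-dimensional complexes}, Proc. London Math. Soc. 11 (1961).
\bibitem[Co]{Co} O. Cornea, \emph{Cone-decompositions and degenerate critical points}, Proc. London Math. Soc. 77 (1998).
\bibitem[Da]{Da} M. Damian, \emph{On the stable Morse number of a closed manifold}, Bull. London Math. Soc. 34 (2002).
\bibitem[DG]{DG} G. Dimitroglou Rizell and R. Golovko, \emph{The number of Hamiltonian fixed points on symplectically aspherical manifolds}, arXiv:1609.04776.
\bibitem[EG]{EG} Y. Eliashberg and M. Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998).
\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{Introduction to the h-principle}, AMS, 2002.
\bibitem[EKMM]{EKMM} A. Elmendorf, I. Kriz, M. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, AMS, 1997.
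\bibitem[GG]{GG} V. Ginzburg and B. G\"urel, \emph{Fragility and persistence of leafwise intersections}, Math. Z. 280 (2015).
\bibitem[Go]{Go} M. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982).
\bibitem[GM]{GM} D. Gromoll and W. Meyer, \emph{On differentiable functions with isolated critical points}, Topology 8 (1969).
\bibitem[Hi]{Hi} M. Hirsch, \emph{On combinatorial submanifolds of differentiable manifolds}, Comment. Math. Helv. 36 (1962).
\bibitem[Ke]{Ke} M. Kervaire, \emph{Le th\'eor\`eme de Barden--Mazur--Stallings}, Comment. Math. Helv. 40 (1965).
\bibitem[LS]{LS} F. Laudenbach and J.-C. Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. 82 (1985).
\bibitem[Mo]{Mo} J. Moser, \emph{A fixed point theorem in symplectic geometry}, Acta Math. 141 (1978).
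\bibitem[MV]{MV} P.-M. Moyaux and L. Vandembroucq, \emph{Lagrangian intersections, critical points and Qcategory}, Math. Z. 246 (2004).
\bibitem[OAI]{OAI} OpenAI, \emph{A nondegenerate counterexample to the Morse-number Arnold bound}, preprint, 2026, github.com/openai/math.
\bibitem[Sh]{Sh} V. Sharko, \emph{Functions on manifolds: algebraic and topological aspects}, AMS, 1993.
\bibitem[Si]{Si} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).
\bibitem[Ta]{Ta} F. Takens, \emph{The minimal number of critical points of a function on a compact manifold and the Lusternik--Schnirelman category}, Invent. Math. 6 (1968).
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Classification problems in differential topology IV. Thickenings}, Topology 5 (1966).
\bibitem[Zi]{Zi} F. Ziltener, \emph{Leafwise fixed points for $C^0$-small Hamiltonian flows}, arXiv:1408.4578.
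\end{thebibliography}

\end{document}
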